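\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.3cm,2.3cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\textsc{A short proof of the parking threshold on supercritical Bienaym\'e--Galton--Watson trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cars arrive in i.i.d.\ numbers on the vertices of a supercritical Bienaym\'e--Galton--Watson tree and move towards the root until they find a free vertex. For geometric offspring distributions, Chen and Contat located the phase transition of this process by means of the enumeration of fully parked trees. We give a short proof of their theorem which involves no enumeration. It uses the recursive equation for the flux of cars, one test function, and Pringsheim's theorem. The same argument yields a criterion for every supercritical offspring distribution with finite mean.
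\end{abstract}

\section{Introduction}

Parking goes back to Konheim \& Weiss \cite{KW} on the line and to Lackner \& Panholzer \cite{LP} on rooted trees. On \emph{critical} Bienaym\'e--Galton--Watson trees, the position of its phase transition is determined by means and variances \cite{GP,CH}.

On \emph{supercritical} trees there is still a transition \cite{GP,BBJ}, but its position depends on the whole law of the car arrivals. It was found by Aldous, Contat, Curien \& H\'enard \cite{ACCH} for the binary tree, and by Chen \& Contat \cite{CC} for geometric offspring distributions. The purpose of this note is to give a simpler proof of the latter result.

\paragraph{Parking on trees.}
Let $\mathcal T$ be a Bienaym\'e--Galton--Watson tree whose offspring distribution $\nu$ has generating function $N$ and mean $\lambda\in(1,\infty)$. Its vertices receive independent numbers of cars with common law $\mu$ and generating function $G$, and we always suppose that $\mu(\{0,1\})<1$. A vertex has room for one car. Every car follows the path from its arrival vertex to the root, stops at the first free vertex, and leaves the tree if there is none. Write $X$ for the number of cars which visit the root (see Section~\ref{sec:regimes}) and $Z=(X-1)_+$ for the outgoing \emph{flux}. The process is called
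\begin{itemize}
\item \emph{subcritical} if $\E[X]<\infty$,
\item \emph{supercritical} if $X=\infty$ almost surely on the event that $\mathcal T$ is infinite.
\end{itemize}

\begin{theorem}[Chen \& Contat {\cite[Theorem 1]{CC}}]\label{thm:main}
Let $\nu=\sum_{k\geq0}(1-q)q^k\delta_k$ with $1/2<q<1$, and assume that
\[ t_c:=\inf\{t>0:\ (G(t)-tG'(t))^2=2t^2G(t)G''(t)\} \]
exists. Put $\varphi(t)=(t+1)G(t)-t(t-1)G'(t)$. The process is subcritical if and only if
\begin{equation}\label{eq:main}
t_c>1\qquad\text{and}\qquad \frac{t_c\,G(t_c)}{\varphi(t_c)^2}\leq q(1-q).
\end{equation}
\end{theorem}

Here $t_c$ may be equal to the radius of convergence of $G$. Our proof also covers the case where $t_c$ does not exist, for which the criterion is stated as a remark in \cite{CC}.

The geometric law plays no role until a final computation, so we work with a general $\nu$. Call a pair $(t,w)\in(1,\infty)\times[1,\infty)$ \emph{admissible} if
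\[ G'(t)<\infty\qquad\text{and}\qquad G(t)\,N'(w)=t, \]
and for such a pair set
\[ D(t,w):=w-N(w)\big(G(t)-(t-1)G'(t)\big). \]

\begin{theorem}\label{thm:general}
Let $\nu$ be any offspring distribution with mean in $(1,\infty)$. If some admissible pair satisfies $D(t,w)\leq0$, then $\E[t^Z]\leq w$ and the process is subcritical. Otherwise the process is supercritical.
\end{theorem}

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in \cite{CC}, which follows the strategy of \cite{ACCH}. There, one shows that the clusters of occupied vertices are finite and expresses their law through the bivariate series of fully parked trees. One then needs the parametrization of this series \cite{Chen} and its radius of convergence. None of these steps appears below. We show instead that, when the incoming fluxes have generating function equal to $w$ at the point $t$, one step of the parking recursion changes the mean of an increasing test function by exactly $D(t,w)$. If $D(t,w)\leq 0$, the generating function at $t$ can therefore never cross the level $w$. Conversely, a finite flux provides an admissible pair by Pringsheim's theorem, and $D$ vanishes there because the flux is a fixed point of the recursion.

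Several ingredients are borrowed. The test function comes from the work of Collet, Eckmann, Glaser \& Martin \cite{CEGM} on what is now called the Derrida--Retaux model. Our identity \eqref{eq:psi} adds car arrivals and random offspring to theirs, in the form given in \cite[Section 2.1]{CDHLS}. The recursive equation for parking was studied through generating functions by Goldschmidt \& Przykucki \cite{GP}. Lastly, the relation $G(t)N'(w)=t$ is the counterpart of the kernel equation used in \cite{Chen,ACCH,CC}. What we add is the barrier argument of Section~\ref{sec:charac} and the direct way of finding an admissible pair in Section~\ref{sec:pair}.

\paragraph{Examples.}
On the infinite $d$-ary tree, $d\geq2$, Theorem~\ref{thm:general} says that the process is subcritical if and only if
\begin{equation}\label{eq:dary}
(t-d)\,G(t)\geq t(t-1)\,G'(t)\qquad\text{for some $t>1$ with $G'(t)<\infty$}.
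\end{equation}
This gives the thresholds asked for by Bahl, Barnet \& Junge \cite{BBJ}, see Section~\ref{sec:examples}.

\paragraph{Outline of the paper.}
Theorem~\ref{thm:general} is proved in Section~\ref{sec:trans}. Theorem~\ref{thm:main} and the examples are deduced from it in Section~\ref{sec:cons}.

\section{Phase transition}\label{sec:trans}

In this section $\nu$ is arbitrary with mean $\lambda\in(1,\infty)$. Power series with non-negative coefficients, and their termwise derivatives, are evaluated in $[0,\infty]$. Our assumptions imply that $N''$ and $G''$ are positive on $(0,\infty)$, and that $G(y)/y\to\infty$ as $y\to\infty$.

\subsection{Two regimes}\label{sec:regimes}

As in \cite{ACCH,CC}, the cars are parked one generation at a time. Let $X_n$ be the number of cars visiting the root when only the arrivals at height less than $n$ are kept, and let $Z_n=(X_n-1)_+$. These sequences are non-decreasing, and $X$ and $Z$ are their limits.

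For a random variable $V$ with values in $\{0,1,\dots,\infty\}$, put
\[ V^*:=(S-1)_+,\qquad S:=A+V_1+\dots+V_Y, \]
where $A$ has law $\mu$, $Y$ has law $\nu$, the $V_i$ are copies of $V$, and all are independent. The map $V\mapsto V^*$ preserves the stochastic order. Splitting the tree at its root gives
\begin{equation}\label{eq:rde}
Z_0=0,\qquad Z_{n+1}\overset{(d)}{=}Z_n^*,\qquad Z\overset{(d)}{=}Z^*.
\end{equation}
In particular $\P(Z<\infty)$ is a fixed point of $N$, so it equals either $1$ or the extinction probability of $\mathcal T$. Since the flux out of a finite tree is finite, \emph{either $Z<\infty$ almost surely, or the process is supercritical}.

\subsection{A test function}

Given $t>1$, define
\[ \psi(k):=\big((t-1)k-1\big)\,t^k,\qquad k\geq-1. \]
We have $\psi(k+1)-\psi(k)=(t-1)^2(k+1)t^k$. Thus $\psi$ is strictly increasing on the non-negative integers, and $\psi(-1)=\psi(0)$. This equality lets us ignore the positive part in the definition of $V^*$.

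\begin{lemma}\label{lem:drift}
Let $(t,w)$ be admissible, and let $V$ be a non-negative integer random variable such that $\E[\psi(V)]<\infty$ and $\E[t^V]\leq w$. Then $\E[\psi(V^*)]<\infty$. If moreover $\E[t^V]=w$, then
\[ \E[\psi(V^*)]-\E[\psi(V)]=D(t,w). \]
\end{lemma}

\begin{proof}
Let $W$ be the generating function of $V$. The hypothesis $\E[\psi(V)]<\infty$ means that $W'(t)<\infty$, and we have $\E[\psi(V)]=(t-1)\,t\,W'(t)-W(t)$. Next, $\psi(V^*)=\psi(S-1)=(t-1)St^{S-1}-t^S$, and $S$ has generating function $G\cdot(N\circ W)$. Hence
\begin{equation}\label{eq:psi}
\E[\psi(V^*)]=(t-1)\,G(t)N'(W(t))\,W'(t)-N(W(t))\big(G(t)-(t-1)G'(t)\big),
\end{equation}
where all terms are finite because $N'(W(t))\leq N'(w)<\infty$. If $W(t)=w$, then $G(t)N'(W(t))=t$, and the terms in $W'(t)$ cancel in the difference.
\end{proof}

\subsection{Finding an admissible pair}\label{sec:pair}

We use Pringsheim's theorem \cite[Theorem IV.6]{FS}: a power series with non-negative coefficients and radius of convergence $r\in(0,\infty)$ has no analytic continuation to a neighbourhood of the point $r$.

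\begin{lemma}\label{lem:pair}
Suppose that $Z<\infty$ almost surely, and let $W$ be its generating function. There exists $t>1$ such that $W'(t)<\infty$ and $(t,W(t))$ is admissible.
\end{lemma}

\begin{proof}
Consider
\[ K(y):=G(y)\,N'(W(y))\qquad\text{and}\qquad I:=\{y\geq1:\ K(y)\leq y\}. \]
The function $K$ is a power series with non-negative coefficients, hence lower semicontinuous, and $K\geq G$ on $[1,\infty)$. So $I$ is compact. We first show that it is not empty.

\medskip\noindent\emph{Bounded laws.} Assume that $G$ and $N$ are polynomials, and let $r\geq1$ be the radius of convergence of $W$. With $p=\P(X=0)$, the last equation in \eqref{eq:rde} reads
\begin{equation}\label{eq:gf}
yW(y)=G(y)N(W(y))+p\,(y-1),\qquad 0\leq y<r.
\end{equation}
Jensen's inequality gives $N(W)\geq W^\lambda$, so that $G(y)W(y)^{\lambda-1}\leq y$ for $1\leq y<r$. It follows that $r$ and $W(r)$ are finite (which is trivial if $r=1$). The polynomial $P(y,z)=yz-G(y)N(z)-p(y-1)$ vanishes at $(r,W(r))$, and $\partial_zP=r-K(r)$ at this point. If this number were non-zero, the analytic implicit function theorem and \eqref{eq:gf} would continue $W$ to a neighbourhood of $r$, contrary to Pringsheim's theorem. Hence $r\in I$.

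\medskip\noindent\emph{General laws.} Keep only the first $k$ children and the first $k$ cars of each vertex, with $k$ large enough for the truncated laws to satisfy our standing assumptions. The resulting flux increases to $Z$ as $k\to\infty$, since each $Z_n$ involves finitely many vertices and cars. Denote by $W_k$, $K_k$ and $I_k$ the objects attached to the truncated model. By monotone convergence, for every $y\geq1$,
\[ K_k(y)=\E\big[y^{A\wedge k}\big]\;\E\big[(Y\wedge k)\,W_k(y)^{(Y\wedge k)-1}\big]\ \uparrow\ K(y). \]
Thus $I$ is the decreasing intersection of the non-empty compact sets $I_k$, and is not empty.

\medskip\noindent\emph{Conclusion.} Let $t=\min I$. Since $K(1)=\lambda>1$, we have $t>1$. The function $K$ is finite and continuous on $[1,t]$, with $K(y)>y$ on $[1,t)$. Therefore $K(t)=t$ and
\[ G'(t)\,N'(W(t))+G(t)\,N''(W(t))\,W'(t)=K'(t)=\lim_{y\uparrow t}\frac{K(t)-K(y)}{t-y}\leq1. \]
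In particular $G'(t)$ and $W'(t)$ are finite.
\end{proof}

\subsection{Characterization of the subcritical regime}\label{sec:charac}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that the process is not supercritical, so that $Z<\infty$ almost surely. Take the pair $(t,W(t))$ of Lemma~\ref{lem:pair} and apply Lemma~\ref{lem:drift} to $V=Z$. As $Z^*$ and $Z$ have the same law, we get $D(t,W(t))=0$. This proves the second assertion.

Now let $(t,w)$ be admissible with $D(t,w)\leq0$. We show by induction that
\[ \E[\psi(Z_n)]<\infty\qquad\text{and}\qquad\E[t^{Z_n}]\leq w. \]
This is true for $n=0$ since $w\geq1$. If it holds for $n$, then $\E[\psi(Z_{n+1})]$ is finite by Lemma~\ref{lem:drift}, and hence so is $\E[t^{Z_{n+1}}]$. Suppose that $\E[t^{Z_{n+1}}]>w$. We can then choose $s\in[0,1)$ so that a variable $V$ with law
\[ (1-s)\,\mathrm{Law}(Z_n)+s\,\mathrm{Law}(Z_{n+1}) \]
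satisfies $\E[t^V]=w$. Since $V$ stochastically dominates $Z_n$, the variable $V^*$ dominates $Z_{n+1}$. Moreover $Z_{n+1}\geq Z_n$, and they are not almost surely equal, so $\E[\psi(Z_{n+1})]>\E[\psi(Z_n)]$. Lemma~\ref{lem:drift} now yields
\[ D(t,w)=\E[\psi(V^*)]-\E[\psi(V)]\geq\E[\psi(Z_{n+1})]-\E[\psi(V)]>0, \]
a contradiction. This completes the induction, and $\E[t^Z]\leq w$ by monotone convergence.
\end{proof}

\section{Probabilistic consequences}\label{sec:cons}

\subsection{Location of the threshold: Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $\lambda=q/(1-q)$, and $N(w)=(1-q)/(1-qw)$ maps $[1,1/q)$ onto $[1,\infty)$, with
\[ N'(w)=\lambda N(w)^2\qquad\text{and}\qquad w=\frac1q-\frac1{\lambda N(w)}. \]
Let $t>1$ with $G'(t)<\infty$. There is an admissible pair $(t,w)$ exactly when $\lambda G(t)\leq t$. In that case $N(w)=\sqrt{t/(\lambda G(t))}$ and $w=1/q-N(w)G(t)/t$, so that
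\[ D(t,w)=\frac1q-N(w)\frac{\varphi(t)}{t}=\frac1q-\frac{\theta(t)}{\sqrt\lambda},\qquad\text{where}\quad\theta(t):=\frac{\varphi(t)}{\sqrt{tG(t)}}. \]
By Theorem~\ref{thm:general}, the process is subcritical if and only if some $t>1$ with $G'(t)<\infty$ satisfies
\begin{equation}\label{eq:geo}
\lambda G(t)\leq t\qquad\text{and}\qquad\theta(t)\geq c:=\frac1{\sqrt{q(1-q)}}=\sqrt\lambda+\frac1{\sqrt\lambda}.
\end{equation}

It remains to maximize $\theta$. Put $\Delta(t)=(G(t)-tG'(t))^2-2t^2G(t)G''(t)$, and let $\rho$ be the radius of convergence of $G$. On $(0,\rho)$, differentiation gives
\[ \theta'(t)=\frac{(t-1)\,\Delta(t)}{2\,(tG(t))^{3/2}}\qquad\text{and}\qquad\Delta'(t)=-2tG(t)\big(3G''(t)+tG'''(t)\big)<0. \]
So $\Delta$ is positive on $[0,t_c)$ and negative on $(t_c,\rho)$. On the interval $\{t\geq1:G'(t)<\infty\}$, the continuous function $\theta$ is therefore maximal at $\max(1,t_c)$.

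If $t_c\leq1$, then $\theta\leq\theta(1)=2<c$ on this interval, and \eqref{eq:geo} has no solution. If $t_c>1$, then $\theta(t_c)\geq2$ is positive, so the second inequality in \eqref{eq:main} is equivalent to $\theta(t_c)\geq c$. Hence \eqref{eq:main} is necessary.

Conversely, assume \eqref{eq:main}. To see that $t_c$ satisfies \eqref{eq:geo}, we only have to check that $u:=\sqrt{t_c/G(t_c)}$ is at least $\sqrt\lambda$. Since $\Delta>0$ on $[0,t_c)$, the function $G(t)-tG'(t)$ does not vanish there, so it is positive. Thus $G(t)/t$ decreases on $[1,t_c]$, and $u\geq1$. By convexity, $G(t_c)-(t_c-1)G'(t_c)\leq G(1)=1$, that is, $\varphi(t_c)\leq t_c+G(t_c)$. Consequently
\[ u+\frac1u\geq\theta(t_c)\geq\sqrt\lambda+\frac1{\sqrt\lambda}, \]
and $u\geq\sqrt\lambda$ as required.
\end{proof}

\noindent\emph{When $t_c$ does not exist.} If $\mu_0>0$, then $\Delta>0$ on $[0,\rho)$. As above $G(t)-tG'(t)>0$ there, which forces $\rho$, $G(\rho)$ and $G'(\rho)$ to be finite. The proof then applies with $\rho$ in place of $t_c$. If $\mu_0=0$, then $G(t)\geq t$ for $t\geq1$, so \eqref{eq:geo} fails and the process is supercritical.

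\subsection{Examples}\label{sec:examples}

Explicit cases of Theorem~\ref{thm:main} are worked out in \cite{CC}, so we turn to the $d$-ary tree, for which $N(w)=w^d$. When $d\,w^{d-1}G(t)=t$, the inequality $D(t,w)\leq0$ becomes
\[ d\,G(t)\leq t\big(G(t)-(t-1)G'(t)\big). \]
The right-hand side is at most $t$ by convexity, so this inequality already implies $w\geq1$. This proves \eqref{eq:dary}.

\medskip\noindent\textit{Binary arrivals.} For $G(t)=1-\frac\alpha2+\frac\alpha2t^2$ with $0<\alpha<2$, subcriticality is equivalent to
\[ \frac{\alpha}{2-\alpha}\leq\max_{t>1}\frac{t-d}{t^2(t+d-2)}. \]

\noindent\textit{Poisson arrivals.} For $G(t)=\mathrm e^{\alpha(t-1)}$, it is equivalent to
\[ \alpha\leq\max_{t>1}\frac{t-d}{t(t-1)}=\big(\sqrt d-\sqrt{d-1}\big)^2. \]
For $d=2$ these thresholds are $1/14$ and $3-2\sqrt2$, the values obtained in \cite{ACCH}.

\subsection{Perspectives}

Our argument only sees the law of the flux. The description of the clusters of parked cars in \cite{CC}, including their critical exponents, still rests on the enumeration of \cite{Chen}. It would be interesting to obtain these exponents for general offspring distributions at the threshold given by Theorem~\ref{thm:general}.

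\end{document}
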